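\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\,{\rm d}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Observable sets and fractional heat equations]
{Characterizations of observable sets\\ for weakly dissipative fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(\partial_t+(-\Delta)^{s/2})u=0$ with $0<s\le1$. Its stabilizable sets are known to be the thick sets, but a thick set need not be observable. We characterize the observable sets on the line when $\frac12<s\le1$. Let $g_E(x,a)$ be the length of the longest interval through $x$ that meets $E$ in measure at most $e^{-a}$. Then the minimal time of observability from a measurable set $E$ is comparable to
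$$
\W_s(E)=\lim_{A\to\infty}\ \sup_{x\in\R}\int_A^\infty\Big(\frac{g_E(x,a)}{a}\Big)^s\d a .
$$
In particular, $E$ is observable in every time if and only if $\W_s(E)=0$. For the half heat equation ($s=1$) the minimal time is exactly $\W_1(E)/\pi$.

The same test characterizes the observable cylinders $E\times\R^{n-1}$, and it is sufficient for all $0<s\le1$. For arbitrary sets in $\R^n$ we prove a necessary condition with optimal exponent. We also show that the volume conditions which are sufficient on the line are no longer sufficient when $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
All sets are measurable, and $|E|$ is the Lebesgue measure of $E$. The ball of center $x$ and radius $r$ is $B(x,r)$. An unlabelled norm $\|\cdot\|$ is the $L^2$ norm in the space variable. We put $\log_+=\max\{\log,0\}$. Complex powers are principal. The positive constants $C$ and $c$ may change from line to line.

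\subsection{Equation}
We consider
\begin{equation}\label{eq}
(\partial_t+H)u=0\ \text{ in }(0,\infty)\times\R^n,\qquad u(0)\in L^2(\R^n),\qquad H=(-\Delta)^{s/2}.
\end{equation}
Three notes describe what is known.

\begin{itemize}
\item[($\mathbf a_1$)] Huang, Wang and Wang \cite{HWW} proved that, for every $s>0$, a set is stabilizable for \eqref{eq} if and only if it is thick. See \cite{AM} for more general Fourier multipliers.

\item[($\mathbf a_2$)] When $s>1$, the observable sets are also the thick sets \cite{EV,WWZZ,AB}. For $s=2$ the theory has since been extended to sets of measure zero \cite{HWW2} and to time-dependent potentials \cite{WZ}.

\item[($\mathbf a_3$)] When $s\le1$, the dissipation is too weak for thickness to suffice. Koenig \cite{Ko17,Ko} and Lissy \cite{Li} found thick sets that are not observable; see also \cite{MZ}. The work closest to ours is that of Alphonse and Koenig \cite{AK}. They proved observability from sets that are thick enough at all scales, and they gave nontrivial examples of Cantor type. For $s<1$ they also showed that some thickness at all scales is necessary. Their necessary and sufficient conditions do not match.
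\end{itemize}

\subsection{Concepts}
\begin{itemize}
\item[($\mathbf b_1$)] A set $E\subset\R^n$ is \emph{observable in time $T$} if there is $C>0$ so that all solutions of \eqref{eq} satisfy
\begin{equation}\label{obs}
\|u(T)\|\le C\|u\|_{L^2((0,T)\times E)} .
\end{equation}
By duality, this is null controllability from $E$ in time $T$. The \emph{minimal time} $T_s(E)\in[0,\infty]$ is the infimum of such $T$. As in \cite{HWW}, we call $E$ an \emph{observable set} if $T_s(E)=0$.

\item[($\mathbf b_2$)] A set $E$ is \emph{thick} if $\inf_x|E\cap B(x,r)|>0$ for some $r>0$.

\item[($\mathbf b_3$)] The \emph{gap function} of $E\subset\R$ is
$$
g_E(x,a):=\sup\big\{|I|:\ I\text{ is an interval},\ x\in I,\ |E\cap I|\le e^{-a}\big\}.
$$
It is nonincreasing in $a$. We set
\begin{equation}\label{W}
\W_s(E):=\lim_{A\to\infty}\ \sup_{x\in\R}\int_A^\infty\Big(\frac{g_E(x,a)}{a}\Big)^s\d a\in[0,\infty].
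\end{equation}
\end{itemize}
We add two notes.
\begin{itemize}
\item[($\mathbf c_1$)] Replacing $H$ by $H-c$, as in \cite{HWW}, does not change $T_s(E)$.

\item[($\mathbf c_2$)] A set $E\subset\R$ is thick if and only if $g_E(\cdot,a)$ is bounded for some $a$. Hence $\W_s(E)<\infty$ implies that $E$ is thick. When $s>1$, we have $\W_s(E)=0$ exactly for the thick sets.
\end{itemize}

\subsection{Aim and motivation}
One purpose of \cite{HWW} was to describe the difference between stabilizability and null controllability through the geometry of the control region. For \eqref{eq} the two notions differ only when $s\le1$, and in that range only the stabilizable sets have been identified. This leaves the following question.

\medskip
\noindent{\it Which thick sets are observable when $s\le1$, and in what time?}
\medskip

We answer it completely when $n=1$ and $\frac12<s\le1$. To our knowledge, this is the first characterization of observable sets for a weakly dissipative equation. For $s\le\frac12$, and for general sets in dimension $n\ge2$, our results are partial.

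\subsection{Main results}

\begin{theorem}\label{T1}
Let $\frac12<s\le1$, $n\ge1$ and $E\subset\R$. There are constants $c_s,C_s>0$, depending only on $s$, so that
$$
c_s\W_s(E)\le T_s(E\times\R^{n-1})\le C_s\W_s(E).
$$
In particular, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\W_s(E)=0$.
\item[(ii)] $E\times\R^{n-1}$ is an observable set for \eqref{eq}.
\end{itemize}
Likewise, $E\times\R^{n-1}$ is observable in some time if and only if $\W_s(E)<\infty$.
\end{theorem}

For the half heat equation on the line we find the exact time.

\begin{theorem}\label{T2}
For every $E\subset\R$,
$$
T_1(E)=\frac1\pi\lim_{A\to\infty}\ \sup_{x\in\R}\int_A^\infty g_E(x,a)\,\frac{{\rm d}a}{a}.
$$
\end{theorem}

The sufficiency holds in the whole weakly dissipative range.

\begin{theorem}\label{T3}
Let $0<s\le1$, $n\ge1$ and $E\subset\R$. Then $T_s(E\times\R^{n-1})\le C_s\W_s(E)$. In particular, with $\gamma(r):=\inf_x|E\cap B(x,r)|$, the set $E\times\R^{n-1}$ is observable if
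\begin{equation}\label{profile}
\begin{aligned}
&\int_0^1\Big(\log_+\frac1{\gamma(r)}\Big)^{1-s}r^{s-1}\d r<\infty&&\text{when }s<1,\\
&\int_0^1\log_+\log_+\frac1{\gamma(r)}\d r<\infty&&\text{when }s=1.
\end{aligned}
\end{equation}
\end{theorem}

Some notes on these theorems follow.

\begin{itemize}
\item[($\mathbf d_1$)] On the line, for $\frac12<s\le1$, one function now governs both problems. A set is stabilizable if and only if $g_E(\cdot,a)$ is bounded for large $a$. It is observable if and only if $g_E$ also decays in the sense of $\W_s(E)=0$.

\item[($\mathbf d_2$)] Observable sets can be very thin. It suffices to have, for small $r$,
$$
\gamma(r)\ge\exp(-Cr^{-\sigma})\ \text{ with }\sigma<\tfrac{s}{1-s}\qquad(s<1),
$$
or $\gamma(r)\ge\exp(-\exp(Cr^{-\sigma}))$ with $\sigma<1$ when $s=1$.

\item[($\mathbf d_3$)] Every $T\in(0,\infty)$ occurs as $T_1(E)$. Take intervals $I_j$ of length $1/j$ at mutual distance at least $1$, and put $a_j=e^{\pi Tj}$. Let $E$ consist of $\R\setminus\bigcup_jI_j$ and of those $x\in I_j$ for which ${\rm dist}(x,2^{-l}\Z)\le4^{-l}e^{-a_j}$ for some $l$ with $2^l\ge a_j$. For large $j$ and $x\in I_j$, we have $g_E(x,a)=1/j+O(e^{-a})$ if $a\le a_j$, and $g_E(x,a)\le Ce^{-(a-a_j)/2}$ if $a\ge a_j+3\log a_j$. Hence $\W_1(E)=\pi T$.

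\item[($\mathbf d_4$)] The second line of \eqref{profile} is the condition in Levinson's $\log\log$ theorem \cite{Le}; see also \cite{Koo}. The use of holomorphic functions for the half heat equation is due to Koenig \cite{Ko17}. Our upper bounds come from an iteration in the spirit of Domar \cite{Do} and Lebeau--Robbiano \cite{LR}. Our lower bound adapts the kind of construction which shows that Levinson's theorem is sharp \cite{Le,Be}.

\item[($\mathbf d_5$)] The main new point is a localization in space for the nonlocal equation. On the line, \eqref{eq} gives $\partial_x^2u+(-\partial_t)^{2/s}u=0$. This equation is local in $x$, and it is nonlocal in $t$ only towards the future, where $u$ is smaller. A tiny piece of $E$ controls $u$ and $\partial_xu$ along a vertical line, which we call a \emph{wall}. Between two walls, $u$ can be estimated regardless of its size elsewhere. This is why the supremum in \eqref{W} stands outside the integral.
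\end{itemize}

\subsection{Some conditions on general sets in $\R^n$}

\begin{theorem}\label{T4}
Let $0<s\le1$, and let $E\subset\R^n$ be observable in time $T$. There is $r_0>0$ so that, for all $x\in\R^n$ and $0<r<r_0$,
$$
|E\cap B(x,r)|\ge
\begin{cases}
\exp\big(-C_sT^{\frac1{1-s}}r^{-\frac s{1-s}}\big),&s<1,\\[2pt]
\exp\big(-\exp(7T/r)\big),&s=1.
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{T5}
Let $n\ge2$, $0<s\le1$ and $\sigma>\frac{ns}{n-s}$. There is a set $E\subset\R^n$ which is not observable, although $|E\cap B(x,r)|\ge\exp(-Cr^{-\sigma})$ for all $x\in\R^n$ and $0<r\le1$.
\end{theorem}

\begin{itemize}
\item[($\mathbf e_1$)] For $s<1$, a bound of the type in Theorem \ref{T4} appears in \cite{AK}. Theorem \ref{T3} shows that our exponents are optimal in every dimension. Indeed, take the set \eqref{lattice} with $n=1$ and any $\sigma<\frac s{1-s}$. Its cylinder is observable by ($\mathbf d_2$), and it meets $B(2\pi/3,r)$ in measure at most $\exp(-cr^{-\sigma})$ for small $r$. When $s=1$, use instead the radii $\rho_j=\exp(-\exp(2^{j\sigma}))$ with $\sigma<1$.

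\item[($\mathbf e_2$)] By Theorem \ref{T4}, the complement of a ball is not observable in any time when $s=1$ and $n\ge2$. This answers the question in \cite[note ($\mathbf d_3$)]{HWW}.

\item[($\mathbf e_3$)] We have $\frac{ns}{n-s}<\frac s{1-s}$ when $n\ge2$. So Theorem \ref{T5} shows that Theorem \ref{T3} cannot be extended to all subsets of $\R^n$ by replacing intervals with balls.

\item[($\mathbf e_4$)] For $n=1$ and $s\le\frac12$, Theorems \ref{T3} and \ref{T4} determine the critical exponent $\frac s{1-s}$, but they do not give a characterization. Our proof that $\W_s(E)=0$ is necessary uses $s>\frac12$ in an essential way.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{S2} contains the local estimates. Section \ref{S3} iterates them to obtain a criterion for observability. Section \ref{S4} proves Theorems \ref{T1}--\ref{T3}, and Section \ref{S5} proves Theorems \ref{T4} and \ref{T5}.

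\section{Local estimates between two walls}\label{S2}

In this section and the next, $0<s\le1$, $\beta:=1/s$ and $\mu\ge0$. Let $H_\mu$ be the Fourier multiplier on $\R$ with symbol $k(\xi):=(\xi^2+\mu^2)^{s/2}$. The parameter $\mu$ will be the size of the transverse frequency on a cylinder.

We call $u$ \emph{admissible} if
$$
u(t,x)=\int_\R F(\xi)e^{ix\xi-tk(\xi)}\d\xi,\qquad t\ge0,
$$
where $F\in L^2(\R)$ has compact support in $\{k\ge1\}$. Then $u$ is smooth and $|u|\le\|F\|_{L^1}e^{-t}$. Its derivatives and forward time translates are admissible, and so is $\Phi(H_\mu)u$ for continuous $\Phi$. Moreover,
\begin{equation}\label{local}
\partial_x^2u=(\mu^2-H_\mu^{2\beta})u .
\end{equation}
We measure $u$ along vertical lines by
$$
[u]_{t_0}(x):=\int_{t_0}^\infty|u(t,x)|\d t,\qquad
N_{t_0}u(x):=\sup_{t\ge t_0}e^{t/2}|u(t,x)| .
$$
Note that $[u]_{t_0}\le2e^{-t_0/2}N_{t_0}u$.

\subsection{A functional calculus that is local in $x$}

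\begin{lemma}\label{L1}
Let $\Phi$ be continuous on $\{\re z\ge0\}$, holomorphic in the interior, and $O(|z|^{-2})$ at infinity. Put $\|\Phi\|_*:=\int_\R|\Phi(i\sigma)|\d\sigma$. Let $u$ be admissible, and let $U(z,x):=\int_0^\infty e^{zt}u(t,x)\d t$ for $\re z<1$. Then
\begin{equation}\label{inv}
\Phi(H_\mu)u(0,x)=\frac1{2\pi}\int_\R\Phi(i\sigma)U(i\sigma,x)\d\sigma .
\end{equation}
Consequently,
\begin{equation}\label{calc}
|\Phi(H_\mu)u(t,x)|\le\|\Phi\|_*[u]_t(x),\qquad
N_{t_0}\big(\Phi(H_\mu)u\big)\le2\|\Phi\|_*N_{t_0}u .
\end{equation}
\end{lemma}

\begin{proof}
We have $U(z,x)=\int F(\xi)e^{ix\xi}(k(\xi)-z)^{-1}\d\xi$. By Cauchy's formula,
$$
\Phi(k)=\frac1{2\pi}\int_\R\frac{\Phi(i\sigma)}{k-i\sigma}\d\sigma\qquad(k>0).
$$
This gives \eqref{inv}. Apply \eqref{inv} to time translates of $u$ to get \eqref{calc}.
\end{proof}

Fix $0\le\psi\in C_0^\infty(0,1)$ with integral $1$, and let $\Psi(z):=\int\psi(t)e^{-zt}\d t$. This function decreases rapidly in $\{\re z\ge0\}$, and $e^{-k}\le\Psi(k)\le1$ for $k\ge0$. For $0<h\le1$, put $R_h:=\Psi(hH_\mu)$. Thus
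$$
R_hu(t,x)=\int\psi(t')u(t+ht',x)\d t' .
$$
In particular, $R_h$ increases neither $[u]_{t_0}(x)$ nor $N_{t_0}u(x)$.

\subsection{Construction of walls}

\begin{lemma}\label{L2}
Let $m\ge1$ be an integer. Let $J$ be an interval of length $r\le1$ with $|E\cap J|\ge\gamma r>0$. If $v$ is admissible and $x_1\in J$, then
$$
[v]_{t_0}(x_1)+[\partial_xv]_{t_0}(x_1)\le\frac{C_m}{r\gamma^{2m}}
\Big(\frac1r\int_{E\cap J}[v]_{t_0}(y)\d y+r^{2m}\sup_J[\partial_x^{2m}v]_{t_0}\Big).
$$
\end{lemma}

\begin{proof}
Fix $t$, and let $P$ be the Taylor polynomial of $v(t,\cdot)$ at $x_1$ of degree $2m-1$. On $J$ we have $|v-P|\le r^{2m-1}\int_J|\partial_x^{2m}v|$.

On a subset $S\subset E\cap J$ with $|S|\ge\gamma r/2$, the function $|P|$ is at most twice its mean over $E\cap J$. The Remez inequality $\sup_J|P|\le(4r/|S|)^{2m-1}\sup_S|P|$ therefore gives
$$
\sup_J|P|\le C_m\gamma^{-2m}\Big(\frac1r\int_{E\cap J}|v|+r^{2m-1}\int_J|\partial_x^{2m}v|\Big).
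$$
Markov's inequality gives $|P'(x_1)|\le C_mr^{-1}\sup_J|P|$. Now integrate over $t\ge t_0$.
\end{proof}

\subsection{Decay between two walls}

The next two lemmas have the same hypotheses. Let $u$ be admissible, let $0<h\le1$, and put $v:=R_hu$. Let $x_1\le x_2$ with $x_2-x_1\le\ell\le L$. We assume that, for some $0<d\le M$,
\begin{equation}\label{hyp}
[u]_0\le M\ \text{ on }[x_1,x_2],\qquad [v]_0(x_i)+[\partial_xv]_0(x_i)\le d\quad(i=1,2).
\end{equation}
No bound on $u$ outside $[x_1,x_2]$ is assumed.

\begin{lemma}\label{L3}
There are $c_0=c_0(s)>0$ and $C=C(s,L)$ so that \eqref{hyp} implies
$$
|R_hv(t,x)|\le Ch^{-4\beta}\Big((1+\mu)d+K^{3\beta}e^{2\ell(20K)^\beta}d^{\frac9{10}}M^{\frac1{10}}+Me^{-c_0tK}\Big)
$$
for all $t\ge0$, $x\in[x_1,x_2]$ and $K\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1. We derive an ordinary differential equation.}

Let $V(z,x):=\int_0^\infty e^{zt}v(t,x)\d t$. For $\re z\ge0$, set
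$$
\Phi_z(k):=\Psi(hk)\,\frac{z^{2\beta}-k^{2\beta}}{k-z},\qquad B(z,x):=\Phi_z(H_\mu)u(0,x).
$$
The function $B(\cdot,x)$ is holomorphic in the right half plane and continuous on its closure. For $k$ and $z$ in the closed half plane, the quotient above is at most $2\beta(|k|+|z|)^{2\beta-1}$ in modulus. So \eqref{calc} yields
\begin{equation}\label{B}
|B(z,x)|\le Ch^{-2\beta}(1+|z|)^{2\beta-1}M,\qquad x\in[x_1,x_2],\ \re z\ge0 .
\end{equation}
By \eqref{local}, on the imaginary axis we have
\begin{equation}\label{ode}
\partial_x^2V+\zeta^2V=B,\qquad \zeta^2:=z^{2\beta}-\mu^2 .
\end{equation}

Define
$$
\Gamma:=\{z:\ \re z>0,\ \arg z\in\pi s\Z,\ |z|\ge\mu^s\}.
$$
This is the part of the open half plane where $\zeta^2\in[0,\infty)$. It consists of finitely many rays, so $\re z\ge c_0|z|$ on $\Gamma$ for some $c_0=c_0(s)>0$. Off $\Gamma$, let $\zeta$ be the root with $\im\zeta>0$. It is holomorphic there, and we extend it to the imaginary axis by continuity. Note that $|\zeta|\le|z|^\beta+\mu$.

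\medskip
\emph{Step 2. We represent the solution.}

Fix $x\in[x_1,x_2]$. By \eqref{ode}, the functions $\partial_xV\pm i\zeta V$ solve first order equations. We integrate the first from $x_1$ and the second from $x_2$. For imaginary $z$, this gives
\begin{equation}\label{rep}
\begin{aligned}
\partial_xV(z,x)=G(z)&+\tfrac12e^{i\zeta(x-x_1)}(\partial_xV+i\zeta V)(z,x_1)\\
&+\tfrac12e^{i\zeta(x_2-x)}(\partial_xV-i\zeta V)(z,x_2),
\end{aligned}
\end{equation}
where
$$
G(z):=\frac12\int_{x_1}^{x_2}{\rm sgn}(x-y)\,e^{i\zeta|x-y|}B(z,y)\d y .
$$
By \eqref{inv},
$$
\partial_xR_hv(t,x)=\frac1{2\pi}\int_\R\Psi(ih\sigma)e^{-i\sigma t}\,\partial_xV(i\sigma,x)\d\sigma .
$$
Since $\im\zeta\ge0$, the last two terms of \eqref{rep} contribute at most $Ch^{-\beta-1}(1+\mu)d$ to this integral.

The function $G$ is holomorphic in the right half plane minus $\Gamma$, and it has polynomial growth by \eqref{B}. Across $\Gamma$ the root $\zeta$ changes sign, so $G$ jumps by $\pm i\zeta D(z)$, where
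$$
D(z):=\int_{x_1}^{x_2}\frac{\sin\zeta(x-y)}{\zeta}\,B(z,y)\d y .
$$
We move the contour from the imaginary axis onto the two sides of $\Gamma$. The contribution of $G$ is then at most
\begin{equation}\label{rays}
\int_\Gamma|\Psi(hz)|\,|\zeta D(z)|\,e^{-c_0t|z|}\,|{\rm d}z| .
\end{equation}

\medskip
\emph{Step 3. We estimate \eqref{rays}.}

On $\Gamma$ the root $\zeta$ is real, so $|\zeta D|\le L\sup_y|B(z,y)|$. By \eqref{B}, the part of \eqref{rays} with $|z|\ge K$ is at most $Ch^{-4\beta}Me^{-c_0tK}$.

The remaining part is empty unless $\mu\le K^\beta$, which we now assume. Since $D$ is even in $\zeta$, it is holomorphic in the whole right half plane. On the half disc $\{\re z\ge0,\ |z|\le20K\}$ we have $|\zeta|\le2(20K)^\beta$. Hence
$$
|D|\le QM\ \text{ on this half disc},\qquad Q:=Ch^{-2\beta}K^{2\beta-1}e^{2\ell(20K)^\beta}.
$$
On the imaginary axis, \eqref{ode} and two integrations by parts give
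$$
D(z)=\Big[\frac{\sin\zeta(x-y)}\zeta\,\partial_yV(z,y)+\cos\zeta(x-y)\,V(z,y)\Big]_{y=x_1}^{y=x_2}.
$$
So $|D|\le Qd$ on the diameter of the half disc. Seen from a point with $|z|\le K$, the circular arc has harmonic measure less than $1/10$. By the two-constants theorem, $|D(z)|\le Qd^{9/10}M^{1/10}$ for $|z|\le K$. The part of \eqref{rays} with $|z|\le K$ is therefore at most $CK^{\beta+1}Qd^{9/10}M^{1/10}$.

We have proved the asserted bound for $\partial_xR_hv$. By \eqref{calc}, $|R_hv(t,x_1)|\le Ch^{-1}d$. An integration in $x$ ends the proof.
\end{proof}

For the half heat equation we need the sharp rate.

\begin{lemma}\label{L4}
Let $s=1$ and $\mu=0$. Then \eqref{hyp} implies
$$
|R_hv(t,x)|\le C(L)\,h^{-3}\,d\,(M/d)^{2e^{-\pi t/\ell}},\qquad t\ge0,\ x\in[x_1,x_2].
$$
\end{lemma}

\begin{proof}
The function $w:=R_hv$ is harmonic in $(t,x)$. By \eqref{calc},
$$
|w|+|\partial_tw|+|\partial_xw|\le Ch^{-2}d\quad\text{on the lines }x=x_1,\ x=x_2,
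$$
and $|\partial_tw|+|\partial_x^2w|\le Ch^{-3}M$ in the half strip between them. Hence also $|\partial_xw|\le Ch^{-3}M$ in the half strip.

The functions $\partial_xw\mp i\partial_tw$ are bounded, and they are respectively holomorphic and antiholomorphic in $x+it$. Seen from height $t$, the base of the half strip has harmonic measure at most $\frac4\pi\arctan e^{-\pi t/\ell}\le2e^{-\pi t/\ell}$. The two-constants theorem gives the asserted bound for $\partial_xw$. Now integrate from $x_1$.
\end{proof}

\section{A criterion for observability}\label{S3}

We treat two cases together. In each, we fix an integer $q\ge2$ and a function $\tau(a,\ell)$.
\begin{itemize}
\item[(I)] $0<s\le1$, $\mu\ge0$, $q=2$ and $\tau(a,\ell):=40\cdot20^sc_0^{-1}a^{1-s}\ell^s$.
\item[(II)] $s=1$, $\mu=0$, $q$ is arbitrary and $\tau(a,\ell):=\frac\ell\pi\log(6q)$.
\end{itemize}
Put $m:=100q$ and $\varepsilon:=1/(200m)$.

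The next lemma says that, in a gap of length $\ell$, the size of a solution drops from $e^{qa}$ to $e^a$ within time $\tau(a,\ell)$.

\begin{lemma}\label{L5}
Given $L\geq 1$ and $T>0$, there is $a_0=a_0(s,q,L,T)\ge1$ with the following property. Let $a\ge a_0(1+\log(1+\mu))$. Let $I=[x_-,x_+]$ be an interval with $|I|\le L$, and let $x\in I$ satisfy
$$
|E\cap[x_-,x]|=|E\cap[x,x_+]|=e^{-\varepsilon a}.
$$
Let $u$ be admissible, and suppose that, for some $\delta>0$ and $t_0\ge0$,
$$
\int_{E\cap I}[u]_0(y)\d y\le\delta,\qquad N_Tu(x)\le\delta,\qquad \sup_IN_{t_0}u\le\delta e^{qa}.
$$
Then
$$
N_{t_0+\tau(a,|I|)}\big(R_{1/a}^2u\big)(x)\le\delta e^a .
$$
\end{lemma}

\begin{proof}
Put $h:=1/a$, $v:=R_hu$ and $\ell:=|I|$. Each of $[x_-,x]$ and $[x,x_+]$ has length at least $e^{-\varepsilon a}\ge e^{-a/200}$. Divide each into equal intervals whose length $r$ lies between $\frac12e^{-a/200}$ and $e^{-a/200}$. On each side, $E$ has density at least $e^{-\varepsilon a}/L$ in one of these intervals. Choose $x_1\le x\le x_2$ in the two intervals so obtained.

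By \eqref{local} and \eqref{calc},
$$
[\partial_x^{2m}v]_{t_0}\le Ca^C(1+\mu)^{2m}\delta e^{qa}\quad\text{on }I .
$$
Since $r^{2m}e^{qa}\le1$, Lemma \ref{L2} gives
$$
[v]_{t_0}(x_i)+[\partial_xv]_{t_0}(x_i)\le Ca^C(1+\mu)^{2m}e^{a/50}\delta\le e^{a/40}\delta,
$$
provided that $a_0$ is large. So $u(t_0+\cdot)$ satisfies \eqref{hyp} with $d=e^{a/40}\delta$ and $M=2e^{qa}\delta$.

In case (I), apply Lemma \ref{L3} with $K:=\frac1{20}(a/(20\ell))^s$, which is at least $1$ for large $a_0$. We have
$$
2\ell(20K)^\beta=\frac a{10},\qquad c_0\tau(a,\ell)K=2a,\qquad K^{3\beta}\le a^3e^{3\varepsilon a}.
$$
In case (II), apply Lemma \ref{L4} and note that $2e^{-\pi\tau(a,\ell)/\ell}=1/(3q)$. In both cases,
$$
|R_h^2u(t,x)|\le Ca^C(1+\mu)\,e^{a/2}\delta\qquad\text{for }t\ge t_0+\tau(a,\ell).
$$
If $a_0$ is large, this gives $e^{t/2}|R_h^2u(t,x)|\le\delta e^a$ for those of these $t$ with $t\le T$. For $t\ge T$, use $N_T(R_h^2u)(x)\le\delta$.
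\end{proof}

We also need a weak observability inequality. We use the Logvinenko--Sereda theorem \cite{Kov}: if $E$ is thick and $\Lambda>0$, then $\|f\|\le C(E,\Lambda)\|f\|_{L^2(E)}$ for every $f\in L^2(\R)$ whose Fourier transform is supported in $[-\Lambda,\Lambda]$.

\begin{lemma}\label{L6}
Let $E\subset\R$ be thick and let $T',\alpha>0$. There is $C$, independent of $\mu$, so that
$$
\|e^{-T'H_\mu}f\|\le C\|e^{-tH_\mu}f\|_{L^2((0,T')\times E)}+\alpha\|f\|,\qquad f\in L^2(\R).
$$
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $e^{-T'\Lambda}\le\alpha/2$. Choose a continuous $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\Lambda]$ and vanishes beyond $\Lambda+1$. By the Logvinenko--Sereda theorem,
$$
\|e^{-T'H_\mu}f\|\le\|\phi(H_\mu)f\|+\tfrac\alpha2\|f\|\le C_1\|\phi(H_\mu)f\|_{L^2(E)}+\tfrac\alpha2\|f\|,
$$
with $C_1$ independent of $\mu$.

The functions $k\mapsto\int_0^{T'}\chi(t)e^{-tk}\d t$, with $\chi\in L^2(0,T')$, are dense in the space of continuous functions on $[0,\infty)$ that vanish at infinity. Indeed, a finite measure annihilating them has a Laplace transform that vanishes on $(0,T')$, so the measure is zero. Choose $\chi$ so that this function is uniformly within $\alpha/(2C_1)$ of $\phi$. The lemma follows with $C=C_1\|\chi\|_{L^2}$.
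\end{proof}

Define
$$
\Theta:=80\cdot20^sc_0^{-1}(2/\varepsilon)^{1-s}\ \text{ in case (I)},\qquad
\Theta:=\frac{\log(6q)}{\pi\log q}\ \text{ in case (II)}.
$$
In case (I), $\Theta$ depends only on $s$. Since $g_E(x,\cdot)$ is nonincreasing, in both cases
\begin{equation}\label{sumint}
\tau\big(a,g_E(x,\varepsilon a/2)\big)\le\Theta\int_{\varepsilon a/(2q)}^{\varepsilon a/2}\Big(\frac{g_E(x,b)}b\Big)^s\d b .
\end{equation}

\begin{proposition}\label{P}
Let $E\subset\R$ and $T>\Theta\W_s(E)$. In either case there is $C$, independent of $\mu$, so that
$$
\|e^{-TH_\mu}f\|\le C\|e^{-tH_\mu}f\|_{L^2((0,T)\times E)},\qquad f\in L^2(\R).
$$
\end{proposition}

\begin{proof}
By ($\mathbf c_2$), $E$ is thick, and there is $L\ge1$ with $g_E(\cdot,a)\le L$ for all large $a$. Fix $t_1,t_2$ with $\Theta\W_s(E)<t_1<t_2<T$, and put $a_j:=q^j$. Choose $J_0$ so large that, with $A:=\varepsilon a_{J_0}/(2q)$ and $t_*:=t_1-4/a_{J_0}$,
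\begin{equation}\label{J0}
\begin{gathered}
g_E(\cdot,A)\le L,\qquad \Theta\sup_x\int_A^\infty\Big(\frac{g_E(x,b)}b\Big)^s\d b\le t_*,\\
2\sum_{i\ge j}e^{-\varepsilon a_i}\le e^{-\varepsilon a_j/2}\quad\text{for }j\ge J_0 .
\end{gathered}
\end{equation}
Let $J$ be the least integer $\ge J_0$ with $a_J\ge a_0(1+\log(1+\mu))$. Then $e^{a_J}\le C(1+\mu)^C$.

\medskip
\emph{Step 1. We prove a pointwise bound for admissible solutions.}

Let $u$ be admissible, and put $u_j:=\prod_{i\ge j}R_{1/a_i}^2\,u$. Each $u_j$ is an average of forward time translates of $u$, and $u_j=R_{1/a_j}^2u_{j+1}$. Define
$$
\delta(x):=\int_{E\cap B(x,L)}[u]_0(y)\d y+\sup_{|y-x|\le L}N_Tu(y).
$$
We claim that
\begin{equation}\label{point}
|u_J(t_*,x_0)|\le e^{a_J}\delta(x_0)\qquad\text{for all }x_0\in\R .
\end{equation}

Fix $x_0$ and any $\delta>\delta(x_0)$. Since $N_0u$ is bounded on $\R$, there is $J'>J$ with $N_0u_{J'}\le\delta e^{a_{J'}}$ everywhere. For $j\ge J$ and $x\in\R$, choose a closed interval $I_j(x)\ni x$ that meets $E$ in measure $e^{-\varepsilon a_j}$ on each side of $x$. Define by descending induction
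$$
\theta_{J'}(x):=0,\qquad \theta_j(x):=\tau(a_j,|I_j(x)|)+\sup_{y\in I_j(x)}\theta_{j+1}(y).
$$

Consider a chain $y_J=x_0,\ y_{j+1}\in I_j(y_j)$, for $J\le j<J'$. The union of the intervals $I_i(y_i)$ with $j\le i<J'$ is an interval that contains $y_{J'}$. By \eqref{J0}, it meets $E$ in measure at most $e^{-\varepsilon a_j/2}$. This has two consequences.

First, every $I_j(y_j)$ lies within distance $L$ of $x_0$, and has length at most $L$. So the first two hypotheses of Lemma \ref{L5} hold for $u_{j+1}$ on $I_j(y_j)$. By descending induction on $j$, that lemma gives
$$
N_{\theta_j(y_j)}u_j(y_j)\le\delta e^{a_j}\qquad\text{along every chain}.
$$

Second, $|I_j(y_j)|\le g_E(y_{J'},\varepsilon a_j/2)$ for every $j$, with the same point $y_{J'}$. By \eqref{sumint} and \eqref{J0},
$$
\sum_{j=J}^{J'-1}\tau(a_j,|I_j(y_j)|)\le\Theta\int_A^\infty\Big(\frac{g_E(y_{J'},b)}b\Big)^s\d b\le t_* .
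$$
The supremum of the left side over all chains is $\theta_J(x_0)$. Hence $\theta_J(x_0)\le t_*$, and \eqref{point} follows on letting $\delta\downarrow\delta(x_0)$.

\medskip
\emph{Step 2. We integrate \eqref{point}.}

Write $\mathcal O(u):=\|u\|_{L^2((0,T)\times E)}$. Since $\Psi(hk)\ge e^{-hk}$ and $\sum_{i\ge J}2/a_i\le4/a_{J_0}$, we have $\|u(t_1)\|\le\|u_J(t_*)\|$.

Since $k\ge1$ on the support of $F$, we have $\int_T^\infty\|u(t)\|\d t\le\|u(T)\|$. So the first term of $\delta(\cdot)$ has $L^2$ norm at most $C(\mathcal O(u)+\|u(T)\|)$. For the second term, use the one-dimensional Sobolev inequality in $t$ and in $y$. The square of its $L^2$ norm is at most
$$
C\sum_{i,j\in\{0,1\}}\int_T^\infty e^t\|\partial_t^i\partial_x^ju(t)\|^2\d t\le C\|u(t_2)\|^2,
$$
because $k\ge1$, $|\xi|\le k^\beta$ and $t_2<T$. Therefore
\begin{equation}\label{almost}
\|u(t_1)\|\le C_2(1+\mu)^{C_2}\big(\mathcal O(u)+\|u(t_2)\|\big).
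\end{equation}

This extends to every $u=e^{-tH_\mu}f$, with a larger $C_2$. Indeed, the part of $u$ with $k\ge1$ is a limit of admissible solutions. The part with $k<1$ has norm at most $e^T\|u(t_2)\|$ at all times in $[0,T]$.

\medskip
\emph{Step 3. We absorb the last term of \eqref{almost}.}

We have $\|u(t_2)\|\le e^{-(t_2-t_1)\mu^s}\|u(t_1)\|$. So the last term can be absorbed when $\mu$ exceeds some $\mu_0$. For such $\mu$,
$$
\|u(T)\|\le e^{-(T-t_1)\mu^s}\|u(t_1)\|\le C\,\mathcal O(u).
$$
For $\mu\le\mu_0$, apply Lemma \ref{L6} to $u(t_1)$, with $T'=t_2-t_1$ and $\alpha=\frac1{2C_2}(1+\mu_0)^{-C_2}$. Together with \eqref{almost}, this gives $\|u(T)\|\le\|u(t_1)\|\le C\,\mathcal O(u)$.
\end{proof}

\section{Proof of main results}\label{S4}

Take the Fourier transform in the last $n-1$ variables. When $n\geq 2$, it shows that \eqref{obs} holds for $E\times\R^{n-1}$ if and only if it holds for $H_\mu$ and $E$, with the same constant, for almost every $\mu\ge0$. By continuity it then holds for all $\mu\ge0$. In particular,
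\begin{equation}\label{cyl}
T_s(E)\le T_s(E\times\R^{n-1}).
\end{equation}

\subsection{Proof of Theorem \ref{T3}}
The bound on the minimal time is case (I) of Proposition \ref{P}.

Assume \eqref{profile}. Then $\gamma(r)>0$ for all $r>0$. Put $G(a):=\sup\{r:\gamma(r)\le e^{-a}\}$. We have $g_E(x,a)\le2G(a)$, and $G(a)\le1$ for large $a$. For large $A$, Fubini's theorem gives
$$
\int_A^\infty\Big(\frac{G(a)}a\Big)^s\d a\le\int_0^1sr^{s-1}\int_A^{\max\{A,\,\log(1/\gamma(r))\}}a^{-s}\d a\d r .
$$
By \eqref{profile} and dominated convergence, the right side tends to $0$ as $A\to\infty$. Hence $\W_s(E)=0$.\qed

\subsection{A lower bound for the minimal time}

\begin{proposition}\label{P2}
Let $\frac12<s\le1$, $\kappa:=\sin\frac\pi{2s}$ and $0<\eta\le\frac14$. For every $E\subset\R$,
$$
T_s(E)\ge c_\eta\W_s(E),\qquad c_\eta:=\frac1\pi\,\eta^{1-s}\big((1-\eta)\kappa\big)^s .
$$
\end{proposition}

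\begin{proof}
By contradiction, suppose that \eqref{obs} holds for some $T$ with $T<T'<c_\eta\W_s(E)$. Null controllability implies stabilizability, so $E$ is thick by \cite[Theorem 1.1]{HWW}.

For each large integer $A$, choose $x\in\R$ and an integer $B>A$ with
$$
c_\eta\int_A^B\Big(\frac{g_E(x,a)}a\Big)^s\d a>T' .
$$
After a translation, we may assume that $x=0$. Let $r_\pm(a)$ be the largest $r$ for which the interval between $0$ and $\pm r$ meets $E$ in measure $e^{-a}$. These functions are nonincreasing, and $g_E(0,a)\le r_+(a)+r_-(a)$. By thickness, $r_\pm(a)\le L$ for $a\ge A$, with $L$ independent of $x$ and $A$.

\medskip
\emph{Step 1. We construct a solution.}

Define
$$
\rho_\pm(a):=\frac{\eta a}{(1-\eta)\kappa\,r_\pm(a)},\qquad
\Omega_\pm(\rho):=\eta\,\big|\{a\in[A,B]:\ \rho_\pm(a)\le\rho\}\big| .
$$
If $a'\ge a$ and $\rho_\pm(a')\le\rho$, then $\eta a'\le(1-\eta)\kappa\rho\,r_\pm(a)$. Hence, for $a\in[A,B]$,
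\begin{equation}\label{Omega}
\begin{gathered}
\Omega_\pm(\rho)\le\max\{\eta a,\ \kappa\rho\,r_\pm(a)\},\\
\Omega_\pm(\rho)\le(1-\eta)\kappa\rho\,r_\pm(A),\qquad \Omega_\pm(\rho)\le\eta B .
\end{gathered}
\end{equation}
Let $\Phi$ be holomorphic in the right half plane, with $\re\Phi$ equal to the Poisson integral of the boundary values $\Omega_\pm(\sigma^{1/s})$ at the points $\pm i\sigma$, $\sigma>0$. Then $e^\Phi$ is bounded. The function
$$
u(t,y):=\int_0^\infty(1+\xi^s)^{-4}e^{\Phi(\xi^s)}e^{iy\xi-t\xi^s}\d\xi
$$
solves \eqref{eq} with $n=1$.

\medskip
\emph{Step 2. We bound $u$ on $E$.}

Let $y>0$. Since $s>\frac12$, we have $\frac\pi{2s}<\pi$. Both $e^{iy\xi}$ and $e^{-t\xi^s}$ are therefore bounded by $1$ in the sector $0\le\arg\xi\le\frac\pi{2s}$. We rotate the contour to the ray $\arg\xi=\frac\pi{2s}$, using dominated convergence at the last step. This gives
$$
|u(t,y)|\le C\int_0^\infty(1+\rho)^{-2}e^{\Omega_+(\rho)-\kappa y\rho}\d\rho,\qquad t\ge0 .
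$$
By \eqref{Omega}, it follows that
$$
|u(t,y)|\le C\begin{cases}
(1+y)^{-1},&y>r_+(A),\\
e^{\eta(a+1)},&r_+(a+1)<y\le r_+(a),\quad a=A,\dots,B-1,\\
e^{\eta B},&0<y\le r_+(B).
\end{cases}
$$
Here $C$ depends only on $s$ and $\eta$. The case $y<0$ is symmetric. Since $|E\cap(0,r_+(a))|=e^{-a}$ and $2\eta\le\frac12$, we conclude that $\|u\|_{L^2((0,T)\times E)}$ is bounded independently of $A$.

\medskip
\emph{Step 3. We show that $u(T)$ is large.}

The boundary values of $\re\Phi$ vanish for $\sigma<\sigma_A:=(\eta A/(\kappa L))^s$. Moreover,
$$
\frac1\pi\int_0^\infty\Omega_\pm(\sigma^{1/s})\frac{{\rm d}\sigma}{\sigma^2}
=\frac\eta\pi\int_A^B\rho_\pm(a)^{-s}\d a=c_\eta\int_A^B\Big(\frac{r_\pm(a)}a\Big)^s\d a .
$$
Since $g_E(0,a)^s\le r_+(a)^s+r_-(a)^s$, we get for real $k>0$
$$
\re\Phi(k)=\frac1\pi\int_0^\infty\frac{k\,(\Omega_++\Omega_-)(\sigma^{1/s})}{k^2+\sigma^2}\d\sigma\ge\frac{T'k}{1+k^2/\sigma_A^2}.
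$$
Let $A\to\infty$. By Plancherel's theorem and Fatou's lemma,
$$
\liminf_{A\to\infty}\|u(T)\|^2\ge\int_0^\infty(1+\xi^s)^{-8}e^{2(T'-T)\xi^s}\d\xi=\infty .
$$
This contradicts \eqref{obs} and Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The upper bound is contained in Theorem \ref{T3}. The lower bound follows from \eqref{cyl} and Proposition \ref{P2} with $\eta=\frac14$.\qed

\subsection{Proof of Theorem \ref{T2}}
Case (II) of Proposition \ref{P} and Proposition \ref{P2} give
$$
\frac{1-\eta}\pi\,\W_1(E)\le T_1(E)\le\frac{\log(6q)}{\pi\log q}\,\W_1(E).
$$
Let $\eta\to0$ and $q\to\infty$.\qed

\section{Proofs of Theorem \ref{T4} and Theorem \ref{T5}}\label{S5}

\subsection{Proof of Theorem \ref{T4}}
Suppose that $|E\cap B(x,r)|\le e^{-b}$, where $r\le1\le b$. We may assume that $x=0$. For $\re\rho\ge0$, set
$$
F(\rho):=(1+\rho)^{-n-1}\exp\Big(\frac1\pi\int_0^b\frac{r\rho}{r\rho+\omega}\d\omega\Big).
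$$
Then $|F(\rho)|\le C(1+|\rho|)^{-n-1}e^{b/\pi}$. On the imaginary axis we also have $|F(\rho)|\le e^{r|\rho|/2}$. Let $u$ be the solution with Fourier transform $F(|\xi|)e^{-t|\xi|^s}$. Since $|u|\le Ce^{b/\pi}$, we have
$$
\int_{E\cap B(0,r)}|u(t,y)|^2\d y\le C .
$$

In polar coordinates, with $\nu=\frac n2-1$,
$$
u(t,y)=c_n\sum_\pm\int_0^\infty F(\rho)e^{-t\rho^s}j_\pm(\rho|y|)\,\rho^{n-1}\d\rho .
$$
Here $j_+(z)=z^{-\nu}H^{(1)}_\nu(z)$ and $j_-(z)=z^{-\nu}H^{(2)}_\nu(z)$. The standard bounds for Hankel functions \cite{Wa} give
$$
|j_\pm(z)|\le C\big(|z|^{1-n}+|z|^{\frac{1-n}2}\big)e^{-|\im z|},\qquad 0\le\pm\arg z\le\tfrac\pi2 .
$$
Rotate the two integrals to the rays $\arg\rho=\pm\frac\pi2$. For $|y|\ge r$, this yields $|u(t,y)|\le C|y|^{-n}$. Altogether, $\|u\|_{L^2((0,T)\times E)}^2\le CTr^{-n}$.

On the other hand, we bound $\|u(T)\|$ from below using the frequencies $R\le|\xi|\le2R$, where $R\ge1$. Then \eqref{obs} implies
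\begin{equation}\label{test}
\frac{rR}\pi\log\Big(1+\frac b{rR}\Big)\le T(2R)^s+C'\log\frac{2R}r ,
\end{equation}
with $C'$ independent of $x$, $r$, $b$ and $R$.

If $s<1$, take $b=C_sT^{1/(1-s)}r^{-s/(1-s)}$ with $C_s$ large, and $R=b/r$. If $s=1$, take $b=e^{7T/r}$ and $R=r^{-2}$, and note that $7/\pi>2$. In both cases \eqref{test} fails for all small $r$. This proves the theorem.\qed

\subsection{Proof of Theorem \ref{T5}}
Let $\rho_j:=\exp(-2^{j\sigma})$ and
\begin{equation}\label{lattice}
E:=\bigcup_{j\ge j_0}\ \bigcup_{p\in2\pi2^{-j}\Z^n}B(p,\rho_j),
\end{equation}
where $j_0$ is large. Every ball of radius $r\le1$ contains one of these balls with $2^j\le C/r$. This gives the stated lower bound on the volume. We show that $E$ is not observable in time $1$.

\medskip
\emph{Step 1. We reduce the problem to periodic solutions.}

Consider
$$
u(t,x)=\sum_{\xi\in\Z^n,\ \lambda/2\le|\xi|\le\lambda}c_\xi\,e^{i\xi\cdot x-t|\xi|^s},\qquad\sum|c_\xi|^2=1 .
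$$
Let $\chi$ be a Schwartz function with $\|\chi\|=1$ and compactly supported Fourier transform. As $\epsilon\to0$, the solution with initial value $\epsilon^{n/2}\chi(\epsilon x)u(0,x)$ differs from $\epsilon^{n/2}\chi(\epsilon x)u(t,x)$ by $o(1)$ in $L^2$, uniformly for $t\in[0,1]$. Since $E$ is periodic, \eqref{obs} with $T=1$ would imply
\begin{equation}\label{per}
e^{-\lambda^s}\le C\|u\|_{L^2((0,1)\times(E\cap[0,2\pi]^n))} .
\end{equation}

\medskip
\emph{Step 2. We impose linear conditions that make $u$ small on $E$.}

Put $b:=2\lambda^s$. For $t\ge0$, the function $w\mapsto\exp(-t(\lambda^2w)^{s/2})$ is holomorphic and bounded by $1$ in $\{\re w>0\}$. By Bernstein's approximation theorem on $[\frac14,1]$, the function $e^{-t|\xi|^s}$ is within $e^{-b}$ of a polynomial in $|\xi|^2$ of degree at most $C_3b$, for $\lambda/2\le|\xi|\le\lambda$.

Let $j_1$ be the largest $j$ with $2^{j\sigma}\le3b$. For $j_0\le j\le j_1$, put
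$$
m_j:=\big\lceil e\lambda\rho_j^{1/2}+2b\,2^{-j\sigma}\big\rceil .
$$
If $|y|\le\rho_j$ and $|\xi|\le\lambda$, then $e^{i\xi\cdot y}$ differs from its Taylor polynomial of degree $m_j-1$ by at most
$$
(e\lambda\rho_j/m_j)^{m_j}\le\rho_j^{m_j/2}\le e^{-b}.
$$
For each such $j$ and each $p\in2\pi2^{-j}\Z^n$, we require that
\begin{equation}\label{cond}
\sum_\xi c_\xi\,e^{i\xi\cdot p}\,\xi^\alpha|\xi|^{2l}=0\qquad\text{for }|\alpha|<m_j,\ 0\le l\le C_3b .
\end{equation}
Then $|u|\le C\lambda^{n/2}e^{-b}$ on all the balls with $j\le j_1$. The balls with $j>j_1$ have total measure at most $Ce^{-2b}$ in a period cell, and $|u|\le C\lambda^{n/2}$ everywhere. So the right side of \eqref{per} is at most $C\lambda^{n/2}e^{-2\lambda^s}$. This contradicts \eqref{per} for large $\lambda$, provided that \eqref{cond} has a nonzero solution.

\medskip
\emph{Step 3. We count the conditions.}

Every polynomial of degree less than $m$ is a sum of harmonic polynomials of degree less than $m$, multiplied by powers $|\xi|^{2i}$ with $i<m$. So \eqref{cond} amounts to at most $Cm_j^{n-1}(m_j+b)$ conditions at each of the $2^{jn}$ points $p$ of a period cell. Since $b\le2\lambda$ and $1\le3b\,2^{-j\sigma}$, the total number is at most
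$$
C\lambda^n\sum_{j\ge j_0}2^{jn}\rho_j^{1/2}+Cb^n\sum_{j=j_0}^{j_1}2^{j(n-\sigma(n-1))},
$$
with $C$ independent of $j_0$ and $\lambda$.

The first term is an arbitrarily small multiple of $\lambda^n$ when $j_0$ is large. The same is true of the second term if $\sigma(n-1)>n$. Otherwise the second term is $O(b^{1+n/\sigma}\log b)$, which is $o(\lambda^n)$ because $\sigma>\frac{ns}{n-s}$. There are at least $c\lambda^n$ unknowns $c_\xi$. Hence, for a suitable $j_0$ and all large $\lambda$, the system \eqref{cond} has a nonzero solution. This completes the proof.\qed

\end{document}
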